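\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{The $C^*$-envelope and dual operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Le Merdy, Blecher and Magajna, an operator algebra with an
operator space predual can be represented as a weak* closed algebra of
operators. We show that the representation can be made to carry any
prescribed separable part of the $C^*$-envelope, and that this is best
possible. As a consequence we settle a question of Blecher and Le Merdy.
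A function algebra with a predual is a weak* closed subalgebra of an
$L^\infty$ space whenever it is weak* separable. On the other hand, there
is a function algebra with a predual of density $\aleph_1$ which is not
even algebraically isomorphic to such a subalgebra. We also prove a
Sakai theorem for weak* separable unital Jordan operator algebras, and
show that it too fails at density $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the relation between the weak* topology of an
operator algebra and its noncommutative Shilov boundary. A function
algebra $A$ is most economically realized inside $C(\partial A)$, where
$\partial A$ is its Shilov boundary. For a general operator algebra this
role is played by the $C^*$-envelope $C^*_e(A)$ of Arveson and Hamana
\cite{Arv,Ham}, and representations which generate it can be obtained by
dilation \cite{DM}. When $A$ is a dual space one also wants the
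representation to be weak* continuous. For a $C^*$-algebra, Sakai's
theorem meets both demands at once. Blecher's nonselfadjoint version of
Sakai's theorem \cite{B} meets the second, but gives no control over the
$C^*$-algebra which is generated. For instance, it does not say that a
function algebra can be represented by normal operators. Our main result
supplies this control.

\begin{theorem} \label{main}
Let $A$ be an operator algebra which is a dual operator space, and let
$B$ be a separable $C^*$-subalgebra of $C^*_e(A)$. Then there are Hilbert
spaces $H \subset K$, a weak* homeomorphic completely isometric
homomorphism $\pi$ of $A$ onto a weak* closed subalgebra of $B(K)$, and a
faithful $*$-representation $\sigma : B \to B(H)$, such that:
\begin{itemize}
\item[(1)] if $a \in A \cap B$, then $H$ reduces $\pi(a)$ and
$\pi(a)|_H = \sigma(a)$;
\item[(2)] the compression $a \mapsto P_H \pi(a)|_H$ is completely
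isometric on $A$.
\end{itemize}
If $A \cap B$ is weak* dense in $A$ then one may take $K = H$, and then
$\pi(A) \subset \sigma(B)''$.
\end{theorem}

We make three remarks. The first is that the case $B = (0)$ is the best
previously known characterization:

\begin{theorem} \label{old} {\rm (Le Merdy, Blecher, Blecher--Magajna)}
An operator algebra which is a dual operator space is weak*
homeomorphically and completely isometrically isomorphic to a weak* closed
subalgebra of some $B(K)$.
\end{theorem}

Le Merdy \cite{LM} proved this assuming that the product is separately
weak* continuous. That assumption was removed for unital algebras in
\cite{B}, and in general in \cite{BM1}. A Banach space predual is not
enough \cite{BM2}. We use Theorem \ref{old} only to adjoin an identity.

The second remark is that neither restriction in Theorem \ref{main} can
be dropped. One cannot take $B = C^*_e(A)$, even if $A$ is a function
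algebra with separable predual (Proposition \ref{tree}). Without the
density hypothesis one cannot take $K = H$, even if $B$ is generated by a
single unitary (Proposition \ref{KH}).

The third remark concerns the commutative case. Blecher and Le Merdy
\cite{BLM1} asked whether a function algebra with a predual is weak*
homeomorphically and isometrically isomorphic to a weak* closed
subalgebra of an $L^\infty$ space. The question is repeated in
\cite[\S 2]{B}, and we know of no earlier answer. Call a dual space
\emph{weak* separable} if it has a countable weak* dense subset. Every
space with a separable predual is weak* separable.

\begin{theorem} \label{fun}
\begin{itemize}
\item[(1)] A weak* separable function algebra with a Banach space predual
is weak* homeomorphically and isometrically isomorphic to a weak* closed
subalgebra of a commutative von Neumann algebra.
\item[(2)] There is a function algebra, with a predual of density
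$\aleph_1$, which is not isomorphic, even as an algebra, to a weak*
closed subalgebra of a commutative von Neumann algebra. Moreover, it has
no nonzero weak* continuous homomorphism into a finite von Neumann
algebra.
\end{itemize}
\end{theorem}

No set-theoretic hypothesis is needed in (2), and its first assertion
shows that a change of predual cannot help.

Our method does not depend on associativity. A \emph{unital Jordan
operator algebra} is a closed subspace of a unital $C^*$-algebra which
contains $1$ and is closed under $a \circ b = \frac12 (ab+ba)$; see
\cite{BW}.

\begin{theorem} \label{jor}
\begin{itemize}
\item[(1)] Let $A$ be a unital Jordan operator algebra which is a dual
operator space. Then its product is separately weak* continuous. If $A$
is weak* separable, then it is weak* homeomorphically and completely
isometrically Jordan isomorphic to a weak* closed Jordan subalgebra of
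some $B(H)$.
\item[(2)] There is a unital Jordan operator algebra, with an operator
space predual of density $\aleph_1$, which has no injective weak*
continuous Jordan homomorphism into any $B(H)$.
\end{itemize}
\end{theorem}

Theorem \ref{main} is proved in \S 2, Theorem \ref{fun} in \S 3, and
Theorem \ref{jor} in \S 4. Our starting point is a conditional
expectation which Blecher and Magajna introduced in the proof of
\cite[Theorem 4.1]{BM1}. That expectation is not normal in general. The
new step is a successive approximation which uses it to produce states
with countably many prescribed weak* continuity properties. The
counterexamples in Theorems \ref{fun} and \ref{jor} rest on the fact that
an uncountable set does not inject into $\N$, although each of its finite
subsets does. The Jordan example also uses an algebraic example of Cohn
\cite{Cohn}.

We close this section with notation and background, for which our
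reference is \cite{BLM2}. Scalars are complex, and $[\,\cdot\,]$ denotes
closed linear span. A \emph{function algebra} is a closed unital
subalgebra of a commutative unital $C^*$-algebra. If $X$ is a dual space,
we identify its predual $X_*$ with the norm closed space of weak*
continuous functionals in $X^*$. By the Krein--Smulian theorem, a weak*
continuous linear isometry between dual spaces is a weak* homeomorphism
onto a weak* closed subspace. We use this without comment. We also need
Hamana's theory (see \cite{Ham} or \cite[\S\S 4.2--4.3]{BLM2}):

\begin{lemma} \label{ham}
Let $X$ be a unital operator space.
\begin{itemize}
\item[(1)] $X$ is a unital subspace of an injective $C^*$-algebra $I(X)$,
and the identity is the only complete contraction $I(X) \to I(X)$ which
fixes $X$ pointwise. The $C^*$-subalgebra generated by $X$ is $C^*_e(X)$.
\item[(2)] If $\Theta$ is a unital complete isometry of $X$ into a
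$C^*$-algebra, then there is a $*$-homomorphism of $C^*(\Theta(X))$ onto
$C^*_e(X)$ taking $\Theta(x)$ to $x$.
\end{itemize}
\end{lemma}

By (2), a unital operator algebra is a subalgebra of $I(A)$, and a unital
Jordan operator algebra is a Jordan subalgebra of $I(A)$. For a nonunital
operator algebra $A$, the algebra $C^*_e(A)$ is the $C^*$-subalgebra
generated by $A$ in the envelope of its unitization $A^1$.

\section{A representation theorem for dual operator algebras}

Until the proof of Theorem \ref{main}, $X$ is a unital operator space
which is a dual operator space, and $C = I(X)$. We regard $X^{**}$ as a
subspace of $C^{**}$, and states of $C$ as normal states of $C^{**}$. Let
$q : X^{**} \to X$ be the adjoint of the inclusion $X_* \subset X^*$. It
is a completely contractive projection onto $X$, and its kernel is
$$J = (X_*)^\perp = (X^*/X_*)^* .$$
The first lemma is taken from the proof of \cite[Theorem 4.1]{BM1}.

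\begin{lemma} \label{exp}
The map $q$ extends to a positive unital $C$-bimodule map
$E : C^{**} \to C$ which is the identity on $C$.
\end{lemma}

\begin{proof}
By injectivity $q$ extends to a complete contraction $E : C^{**} \to C$.
By Lemma \ref{ham}\,(1), $E$ is the identity on $C$. Tomiyama's theorem
on projections of norm one gives the rest.
\end{proof}

Fix a sequence of pairs $(b_j,c_j)$ in $C \times C$, and define
$T_j : X \to C$ by $T_j x = b_j x c_j$. For a state $\omega$ of $C$ put
\begin{equation} \label{dist}
d_j(\omega) = \operatorname{dist}(\omega T_j , X_*)
= \sup \{ |\omega(b_j \zeta c_j)| : \zeta \in J, \ \|\zeta\| \le 1 \} .
\end{equation}
The next lemma makes finitely many of these numbers small. The point is
(c): the functional $\omega T_j$ hardly moves if $d_j(\omega)$ was small
already.

\begin{lemma} \label{step}
Let $\omega$ be a state of $C$, let $F \subset C$ be finite, and let
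$n \in \N$ and $\varepsilon > 0$. There is a state $\omega'$ of $C$ with
\begin{itemize}
\item[(a)] $|\omega'(y) - \omega(y)| < \varepsilon$ for $y \in F$;
\item[(b)] $d_j(\omega') < \varepsilon$ for $j \le n$;
\item[(c)] $\|\omega' T_j - \omega T_j\| < 2 d_j(\omega) + \varepsilon$
for $j \le n$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the affine map
$$\Lambda(\omega') = \bigl( ((\omega'-\omega)(y))_{y \in F}, \
(\omega' T_j + X_*)_{j \le n}, \ (\omega' T_j - \omega T_j)_{j \le n}
\bigr)$$
from the state space of $C$ into
$\Co^F \oplus (X^*/X_*)^n \oplus (X^*)^n$. If the lemma fails, the range
of $\Lambda$ misses the product of open balls described by (a)--(c). The
Hahn--Banach theorem then gives $\lambda_y \in \Co$, $\zeta_j \in J$ and
$\eta_j \in X^{**}$, not all zero, with the following property. Put
$$h = \sum_y \lambda_y y + \sum_j b_j \eta_j c_j , \qquad
g = h + \sum_j b_j \zeta_j c_j ,$$
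$$r = \varepsilon \sum_y |\lambda_y| + \varepsilon \sum_j \|\zeta_j\|
+ \sum_j (2 d_j(\omega) + \varepsilon) \|\eta_j\| .$$
Then $\re (\omega'(g) - \omega(h)) \ge r$ for every state $\omega'$ of
$C$. This says that $\re g \ge (r + \re \omega(h)) 1$ in $C^{**}$. We may
therefore apply the state $\omega \circ E$ of $C^{**}$. Since
$E(g) = \sum_y \lambda_y y + \sum_j b_j q(\eta_j) c_j$, we obtain
$$r \le \re \sum_j \omega \bigl( b_j (q(\eta_j) - \eta_j) c_j \bigr) .$$
But $q(\eta_j) - \eta_j$ lies in $J$ and has norm at most $2\|\eta_j\|$.
By \eqref{dist} the right side is at most
$\sum_j 2 d_j(\omega) \|\eta_j\| < r$, a contradiction.
\end{proof}

\begin{proposition} \label{dense}
Let $B$ be a separable $C^*$-subalgebra of $C$. Let $S_B$ be the set of
states $\omega$ of $C$ such that $x \mapsto \omega(bxc)$ is weak*
continuous on $X$ for all $b,c \in B$. Then $S_B$ is weak* dense in the
state space of $C$.
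\end{proposition}

\begin{proof}
Take the sequence $(b_j,c_j)$ to be norm dense in $B \times B$. Fix a
state $\omega_0$, a finite set $F \subset C$, and $\delta > 0$. Put
$\varepsilon_n = 2^{-n}\delta$, and obtain $\omega_n$ from $\omega_{n-1}$
by Lemma \ref{step} with the data $F, n, \varepsilon_n$. For $n > j$ we
have
$$\|\omega_n T_j - \omega_{n-1} T_j\| < 2 d_j(\omega_{n-1}) +
\varepsilon_n < 2\varepsilon_{n-1} + \varepsilon_n .$$
So for each $j$ the sequence $(\omega_n T_j)_n$ converges in norm. Its
limit lies in $X_*$, because $d_j(\omega_n) \to 0$. Let $\omega$ be a
weak* cluster point of $(\omega_n)$. Then $\omega$ is a state, and
$\omega T_j = \lim_n \omega_n T_j \in X_*$ for every $j$. As $X_*$ is norm
closed, $\omega \in S_B$. Finally $|\omega(y) - \omega_0(y)| \le \delta$
for $y \in F$.
\end{proof}

\begin{theorem} \label{space}
Let $B$ be a separable $C^*$-subalgebra of $C = I(X)$. There are a unital
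$*$-representation $\rho$ of $C$ and a subspace $H$ reducing $\rho(B)$,
such that $\Phi = P_H \rho(\cdot)|_H$ is completely isometric on $C$ and
weak* continuous on $X$. In particular $\Phi|_B$ is a faithful
$*$-representation, and
\begin{equation} \label{mod}
\Phi(by) = \Phi(b)\Phi(y), \quad \Phi(yb) = \Phi(y)\Phi(b)
\qquad (b \in B, \ y \in C).
\end{equation}
\end{theorem}

\begin{proof}
Consider all pairs $(B',\omega)$, where $B'$ is a separable
$C^*$-subalgebra of $C$ containing $B$ and $1$, and $\omega \in S_{B'}$.
Let $\rho_\omega$ be the GNS representation of $C$, with cyclic vector
$\xi_\omega$. Let $\rho$ be the direct sum of the $\rho_\omega$ over all
these pairs, and let $H$ be the direct sum of the subspaces
$[\rho_\omega(B')\xi_\omega]$. Then $H$ reduces $\rho(B)$, which gives
\eqref{mod}. For $b,c \in B'$ the coefficient
$$x \mapsto \langle \rho_\omega(x) \rho_\omega(c) \xi_\omega ,
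\rho_\omega(b) \xi_\omega \rangle = \omega(b^* x c)$$
belongs to $X_*$. The vectors involved are total in $H$, and $X_*$ is
norm closed, so $\Phi|_X$ is weak* continuous.

For fixed $B'$, the summands indexed by $B'$ give a $*$-representation of
$B'$, which is faithful by Proposition \ref{dense}. Hence the complete
contraction $\Phi$ is completely isometric on $B'$. Every matrix over $C$
has its entries in some $B'$, so $\Phi$ is completely isometric.
\end{proof}

The passage from $\Phi$ to a homomorphism is the usual one, by means of a
semi-invariant subspace \cite{Sar}; compare \cite{LM}.

\begin{proof}[Proof of Theorem \ref{main}]
If $A$ has no identity of norm $1$, then by Theorem \ref{old} its
unitization is a dual operator space containing $A$ as a weak* closed
subspace (see \cite[Proposition 2.7.4]{BLM2}). So in proving (1) and (2)
we may assume that $A$ is unital.

Apply Theorem \ref{space} with $X = A$, put $\sigma = \Phi|_B$, and extend
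$\rho$ normally to $C^{**}$. If $a \in A$ and $\zeta \in J$, then
$q(a\zeta) = E(a \zeta) = a E(\zeta) = 0$, and likewise $q(\zeta a) = 0$.
Thus $AJ \subset J$ and $JA \subset J$. Put
$$K_2 = [\rho(A)H], \qquad K_1 = [\rho(J)H] .$$
Both spaces are invariant under $\rho(A)$. Since $A$ is weak* dense in
$A^{**}$ we have $K_1 \subset K_2$, and since $JA \subset J$ we have
$\rho(J)K_2 \subset K_1$. The coefficients of $\Phi|_A$ lie in $A_*$, so
they annihilate $J$. Hence $H \perp K_1$, and therefore
$H \subset K := K_2 \ominus K_1$.

The compression $\pi = P_K \rho(\cdot)|_K$ is a completely contractive
homomorphism on $A$. Its coefficients annihilate $J$, because
$\rho(J)K \subset K_1$. So they lie in $A_*$, and $\pi$ is weak*
continuous. The compression of $\pi$ to $H$ is $\Phi|_A$. This proves
(2), and shows that $\pi$ is completely isometric. Item (1) holds because
$H$ reduces $\rho(B)$.

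Finally, whether or not $A$ is unital, the set of $a \in A$ for which $H$
reduces $\pi(a)$ and $\pi(a)|_H \in \sigma(B)''$ is weak* closed, and it
contains $A \cap B$. If $A \cap B$ is weak* dense, we may thus replace
$\pi$ by its restriction to $H$.
\end{proof}

We now show that $B$ has to be separable. The idea is the familiar one
that a measure on the Cantor set gives small mass to some dense open set.

\begin{proposition} \label{tree}
There is a weak* closed unital subalgebra $A$ of $\ell^\infty$ such that
no nonzero $*$-representation of $C^*_e(A) = C(\partial A)$ is weak*
continuous on $A$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the set of finite binary strings, and write
$t \preceq s$ if $s$ extends $t$. For $s \in \mathcal T$ let $\Delta_s$ be
the polydisc of points in $\mathbb D^{\mathcal T}$ whose $t$-th coordinate
vanishes unless $t \preceq s$. Let $A$ be the algebra of bounded
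functions on $\bigcup_s \Delta_s$ which are holomorphic on each
$\Delta_s$. By the theorems of Montel and Krein--Smulian, restriction to
the countably many points with rational coordinates identifies $A$ with a
weak* closed subalgebra of $\ell^\infty$.

The coordinate functions satisfy $z_s z_t = 0$ if $s$ and $t$ are
incomparable. So for each antichain $D \subset \mathcal T$ the sum
$f_D = \sum_{t \in D} z_t$ converges weak*, and $\|f_D\| \le 1$. Suppose
that $D$ is a maximal antichain. Then each $\Delta_s$ lies in some
$\Delta_{s'}$ on which $f_D$ is one of the coordinates. By the maximum
principle, $\|f_D g\| = \|g\|$ for all $g \in A$. Hence $|f_D| = 1$ on
$\partial A$.

Suppose that $\sigma$ is a nonzero $*$-representation of $C(\partial A)$
which is weak* continuous on $A$. Take a unit vector
$\xi = \sigma(1)\xi$, and put $m(t) = \|\sigma(z_t)\xi\|^2$. For a finite
antichain $D$ we have $\sum_{t \in D} m(t) = \|\sigma(f_D)\xi\|^2 \le 1$.
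Thus every string has extensions with $m$ arbitrarily small. Enumerate
$\mathcal T$ as $s_1, s_2, \dots$, and choose $t_j \succeq s_j$ with
$m(t_j) \le 2^{-j-1}$. The minimal elements of $\{t_j : j \in \N\}$ form
a maximal antichain $D$. By weak* continuity and weak lower
semicontinuity of the norm,
$$1 = \|\sigma(f_D)\xi\|^2 \le \sum_{t \in D} m(t) \le \tfrac12 ,$$
which is absurd.
\end{proof}

\section{Function algebras with a predual}

Recall that a $C^*$-algebra is \emph{$n$-subhomogeneous} if its
irreducible representations have dimension at most $n$.

\begin{corollary} \label{class}
Let $A$ be a weak* separable operator algebra with an operator space
predual. Suppose that $A$ is completely isometrically isomorphic to a
subalgebra of a commutative (resp.\ $n$-subhomogeneous, type I)
$C^*$-algebra. Then $A$ has a weak* homeomorphic completely isometric
representation which generates a commutative (resp.\ $n$-subhomogeneous,
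type I) von Neumann algebra.
\end{corollary}

\begin{proof}
Each of the three properties passes to unitizations, $C^*$-subalgebras
and quotients, and so to $C^*_e(A)$ by Lemma \ref{ham}\,(2). Let
$B \subset C^*_e(A)$ be generated by a countable weak* dense subset of
$A$, and apply Theorem \ref{main} with $K = H$. The von Neumann algebra
generated by $\pi(A)$ is $\sigma(B)''$, which inherits the property from
$B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fun}\,(1)]
A function algebra carries the minimal operator space structure. For this
structure every Banach space predual is an operator space predual
\cite[1.4.12]{BLM2}. Now apply Corollary \ref{class}.
\end{proof}

Our remaining examples share a common framework. Fix a set $\Gamma$ of
cardinality $\aleph_1$. Let $P$ be the set of injective functions $p$
from finite subsets of $\Gamma$ into $\N$, and write $p \le p'$ if $p'$
extends $p$. (This is a standard collapsing poset of set theory, but no
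forcing will be used.) Each $p$ has an extension whose domain is any
prescribed finite set containing $\dom p$.

Suppose that we are given Hilbert spaces $H_p$, with $H_p \subset H_{p'}$
when $p \le p'$. Let $\cM$ be the von Neumann algebra
$\bigoplus_p B(H_p)$, acting on $\bigoplus_p H_p$. Call
$a = (a_p) \in \cM$ \emph{coherent} if $a_p$ is the compression of
$a_{p'}$ to $H_p$ whenever $p \le p'$. The coherent elements form a weak*
closed subspace. Put
$$|a| = \inf_F \ \sup \{ \|a_p\| : F \subset \dom p \} ,$$
where $F$ runs over the finite subsets of $\Gamma$. Then
$\cN = \{ a : |a| = 0 \}$ is a closed ideal of $\cM$. Let
$\kappa : \cM \to \cM/\cN$ be the quotient map.

\begin{lemma} \label{frame}
\begin{itemize}
\item[(1)] $\kappa$ is completely isometric on the coherent elements.
\item[(2)] Let $X$ be a subspace of $\cM$, and let $w_{\gamma,n} \in X$
$(\gamma \in \Gamma, n \in \N)$ be a bounded family such that
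$(w_{\gamma,n})_p = 0$ unless $\gamma \in \dom p$ and $p(\gamma) = n$.
Let $T : X \to B(K)$ be bounded and linear, and let $\xi \in K$. Then
there is a $\gamma$ such that
$$T(w_{\gamma,n})\xi = T(w_{\gamma,n})^*\xi = 0 \quad
\text{for all } n .$$
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $\|\kappa(a)\| = |a|$. If $a$ is coherent then $\|a_p\|$
increases with $p$, so each supremum in the definition of $|a|$ equals
$\|a\|$. The same argument applies to matrices.

(2) Fix $n$, and let $c$ bound the norms of the family. As each $p$ is
injective, $\|\sum_{\gamma \in F} \pm w_{\gamma,n}\| \le c$ for every
finite $F$ and every choice of signs. Averaging over the signs gives
$$\sum_{\gamma} \|T(w_{\gamma,n})\xi\|^2 \le c^2 \|T\|^2 \|\xi\|^2 ,$$
and likewise for the adjoints. So each $n$ excludes only countably many
$\gamma$.
\end{proof}

We construct the algebra of Theorem \ref{fun}\,(2). In $H^\infty$ of the
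disc, put
$$\theta_m(z) = \exp \Bigl( - \frac{1}{m} \, \frac{1+z}{1-z} \Bigr),
\qquad \theta = \theta_1 = \theta_m^m .$$
Then $\theta$ is inner, $\|\theta_m\| \le 1$, and $\theta_m \to 1$ weak*.
Since $|1-e^{-s}| \le |s|$ when $\re s \ge 0$, we also have
\begin{equation} \label{est}
\|(1-z)(1-\theta_m)\|_\infty \le 2/m .
\end{equation}
Let $\cK = H^2 \ominus \theta H^2 \subset L^2(\T)$, and fix a unit vector
$\Omega \in \cK$. Write $M_f$ for multiplication by $f$ on $L^2(\T)$. The
map $f \mapsto P_{\cK} M_f|_{\cK}$ is a weak* continuous homomorphism on
$H^\infty$ which vanishes on $\theta H^\infty$.

Let $H_p$ be the infinite tensor product, over $\gamma \in \Gamma$ and
with respect to the reference vector $\Omega$, whose $\gamma$-th factor
is $L^2(\T)$ if $\gamma \in \dom p$ and is $\cK$ otherwise. Let $U$ be the
algebra of bounded sequences $(f_n)$ in $H^\infty$ such that
$f_n - f_1 \in \theta H^\infty$ for all $n$. It contains $H^\infty$ as the
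constant sequences. Define unital homomorphisms $j_\gamma : U \to \cM$ by
letting $j_\gamma((f_n))_p$ act on the $\gamma$-th factor of $H_p$ as
$$M_{f_{p(\gamma)}} \ \text{ if } \gamma \in \dom p , \qquad
P_{\cK} M_{f_1}|_{\cK} \ \text{ if } \gamma \notin \dom p .$$
Each $j_\gamma$ is weak* continuous on $H^\infty$. Let $A_0$ be the weak*
closed algebra generated by all the $j_\gamma(U)$. It is commutative and
unital. As $\bigoplus_p H_p$ has dimension $\aleph_1$, the predual of
$A_0$ has density at most $\aleph_1$.

\begin{lemma} \label{unif}
Every element of $A_0$ is coherent, and $A_0$ is isometrically isomorphic
to a function algebra.
\end{lemma}

\begin{proof}
The algebra $A_0$ is the weak* closed span of the \emph{monomials}, by
which we mean the products of elements of
$j_{\gamma_1}(U), \dots, j_{\gamma_r}(U)$, one from each, for distinct
$\gamma_i$. For $(f_n) \in U$ the compression of $M_{f_n}$ to $\cK$ does
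not depend on $n$. Hence monomials are coherent, and so is every element
of $A_0$.

Let $L_p \subset H_p$ be the closed span of the elementary tensors which
equal $\Omega$ outside $\dom p$. Thus $L_p \cong L^2(\T^{\dom p})$. Let
$\Psi_p(a)$ be the compression of $a_p$ to $L_p$. This is a
multiplication operator when $a$ is a monomial, and hence for every
$a \in A_0$.

Suppose that $\xi, \eta \in H_p$ are finite sums of elementary tensors
which equal $\Omega$ outside a finite set $F \supset \dom p$. Choose
$p' \ge p$ with domain $F$. Then $\xi,\eta \in L_{p'}$, and by coherence
$\langle a_p \xi, \eta \rangle = \langle \Psi_{p'}(a) \xi, \eta \rangle$.
Such vectors are dense in $H_p$, so $\|a\| = \sup_p \|\Psi_p(a)\|$.

The operators $\Psi_p(a)$ are normal, and so their norms are their
numerical radii. It follows that the numerical radius of $a$ is $\|a\|$.
Choose unit vectors with $\langle a \xi_i, \xi_i \rangle \to \lambda$,
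where $|\lambda| = \|a\|$. Then $\|a\xi_i - \lambda \xi_i\| \to 0$, so the
spectral radius of $a$ is $\|a\|$ too. Therefore the Gelfand transform of
$A_0$ is isometric.
\end{proof}

Put $u_\gamma = j_\gamma(\theta)$. Let $w_{\gamma,n}$ be the image under
$j_\gamma$ of the sequence which has $\theta$ in the $n$-th place and $0$
elsewhere. Lemma \ref{frame}\,(2) applies to this family, and
\begin{equation} \label{rel}
u_\gamma = \sum_n w_{\gamma,n}, \qquad
u_\gamma w_{\gamma,n} = w_{\gamma,n}^2, \qquad
w_{\gamma,m} w_{\gamma,n} = 0 \quad (m \ne n).
\end{equation}
The series has partial sums of norm at most $1$, and it converges weak*,
since at each $p$ it has at most one nonzero term.

\begin{proof}[Proof of Theorem \ref{fun}\,(2)]
Suppose that $\rho$ is an algebra isomorphism of $A_0$ onto a weak* closed
subalgebra of a commutative von Neumann algebra $M \subset B(K)$. Like
any homomorphism from a Banach algebra into $M$, it is contractive. We do
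not assume that it is weak* continuous. Take $\xi = \rho(1)\xi \neq 0$,
and by Lemma \ref{frame}\,(2) choose $\gamma$ with
$\rho(w_{\gamma,n})\xi = 0$ for all $n$. We drop the index $\gamma$.

The partial sums of $\sum_n \rho(w_n)$ have a weak* cluster point, which
is of the form $\rho(s)$ with $s \in A_0$. Then $\rho(s)\xi = 0$. By
\eqref{rel} we have $\rho(s)\rho(w_n) = \rho(w_n)^2 = \rho(u w_n)$, so
that $(u-s)w_n = 0$ for all $n$. Summing over $n$ in $\cM$ gives
$u^2 = us$, and hence $\rho(u)^2 \xi = 0$. The operator
$\rho(j(\theta_m))$ is normal and its $2m$-th power is $\rho(u)^2$.
Therefore $\rho(j(\theta_m))\xi = 0$ for all $m$.

Now let $\rho(a)$ be a weak* cluster point of the sequence
$\rho(j(1-\theta_m))$. Then $\rho(a)\xi = \xi$, so $a \ne 0$. By
\eqref{est}, $\rho(j(1-z))\rho(a) = 0$, and so $j(1-z)a = 0$. However,
$j(1-z)$ is an injective operator. Indeed $j(z)_p$ is a compression of a
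unitary $M_z \otimes 1$, so any vector which it fixes is fixed by
$M_z \otimes 1$, and is therefore $0$. This contradiction proves the
first assertion. By part (1), the density of the predual is exactly
$\aleph_1$.

Next suppose that $\rho$ is a nonzero weak* continuous homomorphism of
$A_0$ into a finite von Neumann algebra $M$. After composing with the GNS
representation of a suitable normal tracial state, we may assume that $M$
has a faithful trace $\tau = \langle \,\cdot\, \xi, \xi \rangle$. Lemma
\ref{frame}\,(2) gives a $\gamma$ with $\rho(w_{\gamma,n}) = 0$ for all
$n$, and then $\rho(u_\gamma) = 0$ by \eqref{rel}. Thus
$\rho(j_\gamma(\theta_m))$ is nilpotent, and so has trace $0$. Letting
$m \to \infty$ gives $\tau(\rho(1)) = 0$. This is impossible, since a
nonzero idempotent has the same trace as its range projection.
\end{proof}

The same algebra shows that the larger space $K$ in Theorem \ref{main} is
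needed.

\begin{proposition} \label{KH}
There are a unital weak* closed operator algebra $A$ and an element
$d \in A$ which is unitary in $C^*_e(A)$, such that $\pi(d)$ has nonzero
kernel for every unital weak* continuous homomorphism
$\pi : A \to B(K)$ with $K \ne (0)$.
\end{proposition}

\begin{proof}
Let $A$ be the algebra of bounded $\Gamma \times \Gamma$ matrices with
entries in $A_0$, with matrix units $e_{\gamma\delta}$, and let $d$ be the
diagonal matrix with entries $u_\gamma$. Represent $\cM/\cN$ faithfully
and unitally on a Hilbert space. By Lemmas \ref{frame}\,(1) and
\ref{unif}, applying $\kappa$ to each entry defines a unital complete
isometry $\Theta$ on $A$. Since $(u_\gamma)_p$ is unitary whenever
$\gamma \in \dom p$, each $\kappa(u_\gamma)$ is unitary. Thus $\Theta(d)$
is unitary, and by Lemma \ref{ham}\,(2) so is $d$ in $C^*_e(A)$.

Given $\pi$, there are $\delta \in \Gamma$ and $\xi \ne 0$ with
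$\pi(e_{\delta\delta})\xi = \xi$. Put
$T(a) = \pi(a \otimes e_{\delta\delta})$ for $a \in A_0$. By Lemma
\ref{frame}\,(2) and \eqref{rel}, $T(u_\gamma)\xi = 0$ for some $\gamma$.
The vector $\eta = \pi(e_{\gamma\delta})\xi$ is nonzero, because
$\pi(e_{\delta\gamma})\eta = \xi$. But
$\pi(d)\eta = \pi(e_{\gamma\delta}) T(u_\gamma)\xi = 0$.
\end{proof}

\section{Jordan operator algebras with a predual}

\begin{proof}[Proof of Theorem \ref{jor}\,(1)]
Apply Theorem \ref{space} with $X = A$. By \eqref{mod},
\begin{equation} \label{jmod}
\Phi(a \circ x) = \Phi(a) \circ \Phi(x)
\qquad (a \in A \cap B, \ x \in A).
\end{equation}
Any given $a \in A$ may be placed in $B$, and $\Phi|_A$ is a weak*
homeomorphism onto its range. Hence $x \mapsto a \circ x$ is weak*
continuous. If $A$ is weak* separable, choose $B$ so that $A \cap B$ is
weak* dense. For fixed $x$, both sides of \eqref{jmod} are now known to be
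weak* continuous in $a$. So $\Phi|_A$ is a Jordan homomorphism.
\end{proof}

For the counterexample, let $\mathcal F = \bigoplus_{d \ge 0} \mathcal F_d$
be the free unital associative algebra on $x,y,z$, graded by degree. Let
$\mathcal S$ be the (nonunital) Jordan subalgebra generated by $x,y,z$.
Put
$$k = x^2 - y^2, \qquad t = kxyz + zyxk ,$$
and let $\mathcal I$ be the Jordan ideal of $\mathcal S$ generated by $k$.
The following is due to Cohn \cite{Cohn}. We include the short argument.

\begin{lemma} \label{cohn}
The element $t$ lies in $\mathcal S$ but not in $\mathcal I$.
\end{lemma}

\begin{proof}
The algebra $\mathcal S$ is closed under $(a,b,c) \mapsto abc + cba$, and
$$t = (x^3 yz + zyx^3) - (y(yxy)z + z(yxy)y) .$$
So $t \in \mathcal S$. Note that $t$ has degree $5$ and is odd in each of
$x,y,z$. Hence if $t \in \mathcal I$, then $t$ is a combination of Jordan
monomials in which each of $k,x,y,z$ occurs exactly once.

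The $24$ associative products of $k,x,y,z$ are linearly independent. To
see this, expand $k = x^2 - y^2$ in a linear relation among them. If $k$
is not adjacent to $x$ in some product, then the word obtained by putting
$x^2$ for $k$ arises from no other product, so the coefficient is $0$. The
same holds for $y$. If $k$ stands between $x$ and $y$, then that word
arises only from this product and from the one with $k$ and $x$
interchanged, whose coefficient was just shown to be $0$.

Thus there is a linear functional which takes each of the $24$ products to
the sign of the corresponding permutation. It annihilates the Jordan
monomials above, since each is symmetric in two of its letters. But its
value on $t$ is $2$.
\end{proof}

Both $\mathcal S$ and $\mathcal I$ are graded. Choose a functional $\psi$
on $\mathcal F_5$ which vanishes on $\mathcal I \cap \mathcal F_5$ and has
$\psi(t) = 1$. The quotient of $\mathcal F$ by the ideal
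$\ker \psi \oplus \bigoplus_{d \ge 6} \mathcal F_d$ is a finite
dimensional algebra
$$R = \Co e_0 \oplus G \oplus \Co e_\infty, \qquad
G = \mathcal F_1 \oplus \dots \oplus \mathcal F_4 ,$$
where $e_0$ and $e_\infty$ are the classes of $1$ and $t$. Give $R$ an
inner product for which this sum is orthogonal and $e_0,e_\infty$ are unit
vectors. The image of $\mathcal S$ in $R$ is $V \oplus \Co e_\infty$, where
$V = \mathcal S \cap G$, and the image of $\mathcal I$ is
$W = \mathcal I \cap G \subset V$. For $v,v' \in V$ write their Jordan
product in $R$ as
$$v \circ v' = v \bullet v' + \beta(v,v') e_\infty, \qquad
v \bullet v' \in V, \quad \beta(v,v') \in \Co .$$
If $v \in W$, then $v \bullet v' \in W$ and $\beta(v,v') = 0$.

We now use the framework of \S 3, with
$$H_p = \Co e_0 \oplus \Bigl( \bigoplus_{\gamma \in \dom p} G_\gamma \Bigr)
\oplus \Co e_\infty ,$$
where each $G_\gamma$ is a copy of $G$. For $\gamma \in \dom p$ and
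$v \in V \oplus \Co e_\infty$, let $L_\gamma(v)$ act as left multiplication
by $v$ on $\Co e_0 \oplus G_\gamma \oplus \Co e_\infty \cong R$, and as $0$
on the other summands. Then $L_\gamma$ preserves the Jordan product, and
$L_\gamma(v)L_\delta(v') = 0$ for $\gamma \ne \delta$. Also
$L_\gamma(e_\infty)$ is the rank one operator $w$ taking $e_0$ to
$e_\infty$. For $v \in V$, the vectors $L_\gamma(v)e_0$ and
$L_\gamma(v)^* e_\infty$ lie in $G_\gamma$.

Let $A_1$ be the set of those $a \in \cM$ which have the form
$$a_p = \lambda 1 + c w + \sum_{\gamma \in \dom p}
L_\gamma \bigl( a(\gamma,p(\gamma)) \bigr) \qquad (p \in P),$$
where $\lambda, c \in \Co$ and $a(\gamma,n) \in V$, and where
$a(\gamma,n) - a(\gamma,m) \in W$ for all $\gamma,m,n$. The
\emph{coordinates} $\lambda$, $c$ and $a(\gamma,n)$ can be read off from
the vectors $a_p e_0$, so they are weak* continuous functions of $a$. It
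follows that $A_1$ is weak* closed in $\cM$. Thus it is a dual operator
space, with a predual of density at most $\aleph_1$. Its elements are
coherent, because for $v \in V$ and $\gamma \notin \dom p$ the compression
of $L_\gamma(v)$ to $H_p$ is $0$.

\begin{lemma} \label{isjor}
$\kappa(A_1)$ is a unital Jordan subalgebra of $\cM/\cN$.
\end{lemma}

\begin{proof}
It is enough to multiply two elements $a,b \in A_1$ whose coordinate
$\lambda$ is $0$. The number
$\beta_\gamma = \beta(a(\gamma,n),b(\gamma,n))$ does not depend on $n$. If
$\gamma \in \dom p$ and $Q_\gamma$ is the projection onto $G_\gamma$, then
$$2\beta_\gamma = \langle Q_\gamma b_p e_0, Q_\gamma a_p^* e_\infty \rangle
+ \langle Q_\gamma a_p e_0, Q_\gamma b_p^* e_\infty \rangle .$$
Every finite subset of $\Gamma$ is a domain, so the Cauchy--Schwarz
inequality gives $\sum_\gamma |\beta_\gamma| \le \|a\| \|b\|$. Let $a * b$
be the family with coordinates $\lambda = 0$,
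$c = \sum_\gamma \beta_\gamma$, and $a(\gamma,n) \bullet b(\gamma,n)$. The
last of these do not depend on $n$ modulo $W$. We have
$$(a*b)_p - a_p \circ b_p =
\Bigl( \sum_{\gamma \notin \dom p} \beta_\gamma \Bigr) w ,$$
and the right side defines an element of $\cN$. Hence $a*b$ is bounded, it
belongs to $A_1$, and $\kappa(a*b) = \kappa(a) \circ \kappa(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{jor}\,(2)]
By Lemmas \ref{frame}\,(1) and \ref{isjor}, $A_1$ is a unital Jordan
operator algebra for the product $*$, extended so that $1$ is the
identity. For $\gamma \in \Gamma$ define
$i_\gamma : \mathcal S \to A_1$ as follows. If $s$ has image
$v + c e_\infty$ in $R$, then $i_\gamma(s)$ has coordinates $c$ and
$a(\gamma,n) = v$ for all $n$, its other coordinates being $0$. This is a
Jordan homomorphism, and $i_\gamma(t)$ is the constant family $w \neq 0$,
whatever $\gamma$ may be. Since $k \in W$, there is an element
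$k_{\gamma,n} \in A_1$ whose only nonzero coordinate is $a(\gamma,n) = k$.
Lemma \ref{frame}\,(2) applies to this family, and
$i_\gamma(k) = \sum_n k_{\gamma,n}$ weak*.

Let $\pi : A_1 \to B(H)$ be a weak* continuous Jordan homomorphism, and
let $\xi \in H$. By Lemma \ref{frame}\,(2) and weak* continuity, there is a
$\gamma$ such that $N = \pi(i_\gamma(k))$ satisfies $N\xi = N^*\xi = 0$.
Let $\phi : \mathcal F \to B(H)$ be the unital associative homomorphism
which agrees with $\pi i_\gamma$ on $x,y,z$. Both maps preserve the Jordan
product, so they agree on $\mathcal S$. Therefore
$$\pi(w) = \phi(t) = N \phi(xyz) + \phi(zyx) N ,$$
and so $\langle \pi(w)\xi, \xi \rangle = 0$. As $\xi$ was arbitrary,
$\pi(w) = 0$. Thus $\pi$ is not injective. By part (1), the predual of
$A_1$ has density exactly $\aleph_1$.
\end{proof}

\end{document}
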